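\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{centernot}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[onehalfspacing]{setspace}

\def\d{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cx}{\le_{\rm cx}}
\newcommand{\Cov}{\mathrm{Cov}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Dependent Averages and the Convex Order}
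\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The average of $n$ identically distributed random vectors is dominated by their common distribution in convex order, whatever their dependence. We determine when the converse holds with finitely many terms. For a non-degenerate distribution on $\R^d$ with finite mean, there is an $n$ such that every dominated distribution is the law of an average of $n$ copies if and only if the distribution has compact convex support and is doubling on convex sets. On the real line, these are the doubling measures on compact intervals, some of which are singular. For the uniform distribution on any convex body in $\R^d$, $O(d^4)$ copies suffice and at least $d+1$ are needed. To our knowledge, the only non-degenerate case known before was the uniform distribution on an interval. As an application, diversification on exchangeable pairs implies strong risk aversion at every doubling payoff, with no continuity assumption.
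\end{abstract}

\section{Introduction}

Averaging and the convex order give two ways of saying that one risk is less variable than another. For a distribution $\nu$, let $\D_n(\nu)$ be the set of laws of $(X_1+\dots+X_n)/n$, where each $X_i$ has law $\nu$ and the dependence is arbitrary. Let $\C(\nu)$ be the set of laws dominated by $\nu$ in convex order. Jensen's inequality gives $\D_n(\nu)\subseteq\C(\nu)$. The smaller set is the central object of risk aggregation under dependence uncertainty \citep{BJW14}, and it is hard to describe. Even deciding whether it contains a point mass is the problem of complete mixability \citep{WW11,W15}. The larger set is defined by linear inequalities. When the two agree, any optimization over dependence structures reduces to one over $\C(\nu)$.

\citet{MW15} showed that, on the real line, the two sets agree asymptotically as $n\to\infty$. \citet{MWW19} obtained exact equality for the uniform distribution on an interval and $n\ge3$. Equality fails for two uniform variables, a case studied further by \citet{CK26}. For random vectors, particular sums have been constructed on simplices \citep{HST23} and on slices of the cube \citep{KL26}. For Gaussian vectors, \citet{HST26} represented every dominated law as a sum of a bounded number of copies. Their sum is not divided by the number of terms, so it does not give equality of the two sets.

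These results leave a basic problem open: \emph{for which $\nu$ does $\D_n(\nu)=\C(\nu)$ hold at some finite $n$?} We call such a $\nu$ $n$-saturated. As far as we know, no non-degenerate example other than the uniform distribution on an interval has been found, and the question was open even for the uniform distribution on a square.

We solve this problem in every dimension. If $\nu$ is $n$-saturated, then its support is a convex body, and the mean condition of \citet{WW11} holds on all convex bodies inside it (Theorem \ref{th:nec}). This hereditary mean condition is equivalent to a doubling property (Proposition \ref{prop:doubling}). Conversely, it implies complete mixability (Theorem \ref{th:mix}) and then saturation for all large $n$ (Theorem \ref{th:main}). On the real line, the number of copies needed lies between $\kappa$ and a constant times $\kappa^4$, where $\kappa$ is the constant in the mean condition. For uniform distributions on convex bodies, it lies between $d+1$ and a constant times $d^4$ (Theorem \ref{th:body}). We do not determine these thresholds exactly. Figure \ref{fig:1} collects the implications.

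\begin{figure}[ht]
\[
\begin{array}{ccccc}
\mbox{Saturated for some $n$} & \Longrightarrow & \mbox{Mean condition} & \Longleftrightarrow & \mbox{Doubling}\\[2mm]
\big\Uparrow & & \big\Downarrow & & \\[2mm]
\mbox{Saturated for large $n$} & \Longleftarrow &
\begin{array}{c}\mbox{All concave reweightings}\\ \mbox{$n$-CM for large $n$}\end{array} & &
\end{array}
\]
\caption{The cycle of implications for a non-degenerate distribution. ``CM'' stands for ``completely mixable''; the threshold for $n$ is common to all reweightings.}\label{fig:1}
\end{figure}

Our starting point is a scheme that \citet{HLW26} used to relate diversification to risk aversion. They approximate the dominated variable by a finitely valued one and condition on it in a martingale coupling \citep{S65}. They then repeatedly average antimonotonic copies. Each round preserves the mean and halves the range, so the averages converge uniformly. Each round also doubles the number of copies, and the target is reached only in the limit. We keep the conditioning, the negative dependence and the halving, but we halve the ranges \emph{inside a fixed set of $n$ copies}. The copies are split into two groups, and at every scale each group cancels the error made by the other. This cancellation is what makes the result exact.

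Three further tools have known origins. Negative dependence for vectors comes from the vertex argument behind the Shapley--Folkman lemma \citep{S69,BG81}. Errors are cancelled by linear tilts of measures, as in the stochastic localization of \citet{E13}. Finally, we select the martingale coupling by a strictly convex penalty, so that its conditional laws inherit the regularity of $\nu$. This idea appears with an entropic penalty in \citet{HST26}. We need compactly supported weights, and therefore use the quadratic penalty known from regularized optimal transport \citep{BSR18}.

\section{Averages and saturation}

All distributions are Borel probability measures on $\R^d$ with finite mean. We write $b(\nu)$ for the mean of $\nu$, and $\nu_P=\nu(\cdot\mid P)$ when $\nu(P)>0$. A distribution is \emph{non-degenerate} if no hyperplane carries it. Any distribution other than a point mass is non-degenerate in the affine hull of its support, so nothing is lost by assuming this. A \emph{convex body} is a compact convex set with nonempty interior, and $B(x,r)$ is a closed Euclidean ball.

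We write $\mu\cx\nu$ if $\int\phi\,\d\mu\le\int\phi\,\d\nu$ for all convex $\phi:\R^d\to\R$, and use the same symbol for random vectors. Thus $\C(\nu)=\{\mu:\mu\cx\nu\}$.

\begin{definition}
A distribution $\nu$ is \emph{$n$-saturated} if $\D_n(\nu)=\C(\nu)$. It is \emph{$n$-completely mixable} ($n$-CM) if $\delta_{b(\nu)}\in\D_n(\nu)$.
\end{definition}

Both properties are invariant under invertible affine maps, and the first implies the second. If $\nu$ is $n$-CM and $\ell$ is an affine function that is nonnegative on the support of $\nu$, then $\ell(X_1)\le\sum_i\ell(X_i)=n\int\ell\,\d\nu$ for a coupling with constant average. Hence
\begin{equation}\label{eq:mean}
\ell\le n\int\ell\,\d\nu\quad\mbox{on the support of $\nu$.}
\end{equation}
We use three standard facts.
\begin{enumerate}[label=(\alph*)]
\item $\D_n(\nu)$ is weakly closed, because the set of couplings of $n$ copies of $\nu$ is weakly compact.
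\item If $\mu\cx\nu$, there are $Z\sim\mu$ and $Y\sim\nu$ with $\E[Y\mid Z]=Z$ \citep{S65}.
\item Every convex body has an affine image $K$ with $B(0,1)\subseteq K\subseteq B(0,d)$ \citep{J48}. We call this \emph{John position}.
\end{enumerate}

\section{The mean condition and doubling}

\begin{definition}\label{def:main}
Let $\nu$ be a distribution whose support is a convex body $K$.
\begin{enumerate}[label=(\alph*)]
\item $\nu$ satisfies the \emph{mean condition} with constant $\kappa\ge1$ if
\begin{equation}\label{eq:M}
\max_P\ell\le\kappa\int\ell\,\d\nu_P
\end{equation}
for all convex bodies $P\subseteq K$ and all affine functions $\ell\ge0$ on $P$.
\item $\nu$ is \emph{doubling} if there is $C<\infty$ such that $\nu(P)\le C\,\nu((P+z)/2)$ for all convex bodies $P\subseteq K$ and all $z\in P$.
\end{enumerate}
Either term includes the requirement that the support be a convex body.
\end{definition}

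Both notions are affinely invariant. For $d=1$, (b) is the usual doubling property of a measure on a compact interval. For $d\ge2$, it is a variant of the doubling condition used for the Monge--Amp\`ere equation \citep{C91}. It holds if $\nu$ has a density $g$ such that $g^{1/k}$ is concave on $K$ for some $k>0$, with $C=2^{d+k}$. It is preserved under multiplication by a function bounded away from $0$ and $\infty$.

\begin{lemma}\label{lem:basic}
Suppose that $\nu$ satisfies the mean condition with constant $\kappa$, and let $K$ be its support.
\begin{enumerate}[label=(\roman*)]
\item Let $P\subseteq K$ be a convex body, and let $\ell\ge0$ be affine on $P$ with maximum $M>0$. Then
\begin{align}
\nu_P\big(\ell>M/(2\kappa)\big)&\ge 1/(2\kappa),\label{eq:cap1}\\
\nu_P\big(\ell\le(2\kappa)^{-j}M\big)&\le\big(1-1/(2\kappa)\big)^j\quad\mbox{for all $j\ge0$}.\label{eq:cap2}
\end{align}
In particular, hyperplanes are $\nu$-null.
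\item If $Q\subseteq K$ is a cube of side $s$, then $\Cov(\nu_Q)\succeq\kappa^{-4}s^2I$.
\item If $0$ is an interior point of $K$, then $\nu((1-\epsilon)K)\ge1/2$ for $\epsilon=\frac12(2\kappa)^{-\lceil2\kappa\rceil}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $M/\kappa\le\int\ell\,\d\nu_P\le M/(2\kappa)+M\nu_P(\ell>M/(2\kappa))$, which gives \eqref{eq:cap1}. Let $P_j=P\cap\{\ell\le(2\kappa)^{-j}M\}$. If $P_{j+1}$ is nonempty, then $P_j$ is a convex body on which $\ell$ has maximum $(2\kappa)^{-j}M$. Applying \eqref{eq:cap1} to $P_j$ gives $\nu(P_{j+1})\le(1-1/(2\kappa))\nu(P_j)$, and \eqref{eq:cap2} follows. For a hyperplane $\{\ell=0\}$, choose the sign of $\ell$ so that $P=K\cap\{\ell\ge0\}$ is a convex body, and let $j\to\infty$.

(ii) Let $u$ be a unit vector, $Y\sim\nu_Q$, and $V=\langle u,Y\rangle$. The range of $V$ has length at least $s$. By \eqref{eq:M}, $\E[V]$ is at distance at least $s/\kappa$ from both of its ends. Replacing $u$ by $-u$ if needed, assume $\p(V\ge\E[V])\ge1/2$. Applying \eqref{eq:M} to $Q\cap\{\langle u,\cdot\rangle\ge\E[V]\}$ gives
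\[
\E\big|V-\E[V]\big|=2\,\E\big[(V-\E[V])_+\big]\ge s/\kappa^2.
\]
Thus the variance of $V$ is at least $s^2/\kappa^4$.

(iii) Take a polytope $K'$ with $K\subseteq K'\subseteq(1+\epsilon)K$, and let $\|\cdot\|$ be its gauge. Let $P$ be the intersection of $K$ with the cone over a facet of $K'$. On the convex body $P$, the function $\ell=1-\|\cdot\|$ is affine and nonnegative, with maximum $1$. By \eqref{eq:cap2} with $j=\lceil2\kappa\rceil$, we get $\nu_P(\ell\le2\epsilon)\le e^{-1}$. These sets $P$ cover $K$ and overlap in null sets, so $\nu((1-2\epsilon)K')\ge1-e^{-1}$. Finally, $(1-2\epsilon)K'\subseteq(1-\epsilon)K$.
\end{proof}

\begin{proposition}\label{prop:doubling}
A distribution satisfies the mean condition if and only if it is doubling.
\end{proposition}

\begin{proof}
Suppose that $\nu$ is doubling. In \eqref{eq:M}, let $z$ maximize $\ell$ over $P$. Then $\ell\ge\ell(z)/2$ on $(P+z)/2$, so \eqref{eq:M} holds with $\kappa=2C$.

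Conversely, assume the mean condition, and fix $P$ and $z\in P$. We may put $P$ in John position. Then $(P+z)/2$ contains $B(z/2,1/2)$, and hence the coordinate cube $Q$ with center $z/2$ and side $2h$, where $h=1/(2\sqrt d)$. A convex body $R$ with $Q\subseteq R\subseteq P$ has width at least $2h$ in each coordinate direction. By \eqref{eq:cap1}, cutting off a slab of thickness at most $h/\kappa$ from one end of $R$ in such a direction retains at least a fraction $1/(2\kappa)$ of its mass. At most $\lceil2d\kappa/h\rceil$ such cuts for each of the $2d$ facets of $Q$ reduce $P$ to $Q$. So $\nu(Q)\ge(2\kappa)^{-2d\lceil2d\kappa/h\rceil}\nu(P)$.
\end{proof}

A \emph{concave reweighting} of a compactly supported $\nu$ is a distribution proportional to $v_+\nu$, where $v:\R^d\to\R$ is concave and $\int v_+\,\d\nu>0$.

\begin{lemma}\label{lem:weight}
If $\nu$ satisfies the mean condition with constant $\kappa$, then each concave reweighting of $\nu$ satisfies it with constant $4\kappa$.
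\end{lemma}

\begin{proof}
Since $v$ is concave and positive somewhere on $K$, the support of $v_+\nu$ is the convex body $K\cap\{v\ge0\}$, and $v>0$ in its interior. Let $P$ be a convex body inside it, and let $\ell\ge0$ be affine on $P$. Let $M=\ell(y_0)$ and $W=v(y_1)>0$ be the maxima of $\ell$ and $v$ over $P$. For $0<t<W/2$, the set $P_t=P\cap\{v\ge t\}$ is a convex body containing $(y_0+y_1)/2$, so $\max_{P_t}\ell\ge M/2$. As $\nu(P_t)$ decreases in $t$,
\[
\int_P\ell v\,\d\nu\ge\int_0^{W/2}\!\!\int_{P_t}\ell\,\d\nu\,\d t
\ge\frac M{2\kappa}\int_0^{W/2}\nu(P_t)\,\d t\ge\frac M{4\kappa}\int_Pv\,\d\nu.\qedhere
\]
\end{proof}

\section{Relations between saturation and doubling}

\subsection{Necessity}

The necessity of the mean condition comes from the fact that saturation, unlike complete mixability, passes to convex subsets.

\begin{theorem}\label{th:nec}
A non-degenerate $n$-saturated distribution satisfies the mean condition with constant $n$.
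\end{theorem}

\begin{proof}
Let $\nu$ be $n$-saturated. We proceed in four steps.

\emph{Step 1: $\nu_P$ is $n$-saturated for each closed convex $P$ with $\nu(P)>0$.}
Take $\mu\cx\nu_P$, and let $\phi$ be the distance to $P$, a convex function. Testing with $\phi$ shows $\mu(P)=1$. The distribution $\mu'=\nu(P)\mu+\nu(\cdot\setminus P)$ is in $\C(\nu)$, so it is the law of an average $Z$ of $X_1,\dots,X_n\sim\nu$. We have $\phi(Z)\le\frac1n\sum_i\phi(X_i)$, and both sides have expectation $\int\phi\,\d\nu$. So they agree almost surely, and $Z\in P$ forces $X_i\in P$ for all $i$. The events $\{Z\in P\}$ and $\{X_i\in P\}$ have the same probability, and hence coincide almost surely. Conditioning on this event gives $\mu\in\D_n(\nu_P)$.

\emph{Step 2: the image of $\nu$ under a linear function $\ell:\R^d\to\R$ is $n$-saturated.}
Let $Y\sim\nu$ and $W\cx\ell(Y)$. By Strassen's theorem and gluing, we may assume $\E[\ell(Y)\mid W]=W$. Then $Z=\E[Y\mid W]$ satisfies $Z\cx Y$ and $\ell(Z)=W$. Represent the law of $Z$ as that of an average, and apply $\ell$.

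\emph{Step 3: an $n$-saturated distribution $\eta$ on $\R$ has a compact interval, possibly a point, as its support.}
By Step 1, inequality \eqref{eq:mean} applies to the conditional law of $\eta$ on any closed interval of positive mass. Taking half-lines shows that the support is bounded. Suppose that $p<q$ are in the support and $\eta((p,q))=0$.

If $p$ and $q$ are both atoms, then $\eta_{[p,q]}$ is a two-point law. All members of $\D_n(\eta_{[p,q]})$ live on one finite set. This is not true of the contractions of $\eta_{[p,q]}$ toward its mean, contradicting Step 1.

Otherwise assume, by symmetry, that $q$ is not an atom. Fix $0<\epsilon<(q-p)/n$, and apply \eqref{eq:mean} on $[p-\epsilon,q+\epsilon']$ to $\ell(y)=y-p+\epsilon$. As $\epsilon'\downarrow0$, the conditional mean of $\ell$ has upper limit at most $\epsilon$. This gives $q-p\le n\epsilon$, a contradiction.

\emph{Step 4: conclusion.}
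By Steps 2 and 3, the support $K$ of $\nu$ is compact. Suppose that $p,q\in K$ and that a point $x$ of the segment $[p,q]$ is not in $K$. Choose $\epsilon>0$ with $B(x,\epsilon)\cap K=\emptyset$, and let $P=[p,q]+B(0,\epsilon)$. The support of $\nu_P$ contains $p$ and $q$, and it misses the hyperplane through $x$ orthogonal to $q-p$. Its projection onto the direction $q-p$ is therefore not an interval. This contradicts Steps 1--3. So $K$ is convex, and it is a convex body by non-degeneracy.

For a convex body $P\subseteq K$, the distribution $\nu_P$ has support $P$ and is $n$-CM by Step 1. Now \eqref{eq:mean} gives \eqref{eq:M} with $\kappa=n$.
\end{proof}

\subsection{Constant averages}

The range of the sum of an antimonotonic pair is no longer than the longer of the two ranges. This is why the averaging step of \citet{HLW26} halves the range. Applied repeatedly, it couples any number of real random variables so that the range of their sum does not grow. The next lemma, a standard rounding argument, is the version for vectors.

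\begin{lemma}\label{lem:round}
Let $J_1,\dots,J_k$ be random elements with finite ranges. Let $W_i=f_i(J_i)\in\R^d$, where the range of each $f_i$ has diameter at most $\rho$. There is a coupling of $J_1,\dots,J_k$ under which $\big|\sum_i(W_i-\E[W_i])\big|\le d\rho$.
\end{lemma}

\begin{proof}
Consider all $k$-tuples of laws on the given finite ranges for which the means of the $f_i$ add up to $\sum_i\E[W_i]$. They form a polytope, defined by nonnegativity and $k+d$ linear equations. A vertex has at most $k+d$ nonzero entries, and at least one for each $i$. So at most $d$ of its $k$ laws are not point masses. Write the given tuple of laws as a mixture of vertices. Draw a vertex, and then draw the $J_i$ independently from its laws. Given the vertex, $\sum_i(W_i-\E[W_i])$ is a sum of at most $d$ vectors of norm at most $\rho$.
\end{proof}

The following proposition contains the halving scheme.

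\begin{proposition}\label{prop:scheme}
Let $\lambda$ be a distribution whose support has diameter at most $D$. Let $G$ be a finite union of half-open cubes from a grid of side $r\le D/(2\sqrt d)$, with $\lambda(G)\ge1/2$. Let $\Q_k$ be the family of dyadic subcubes of these cubes with side $r_k=2^{-k}r$. Suppose that for some $\gamma>0$,
\[
\lambda(Q)>0\quad\mbox{and}\quad\Cov(\lambda_Q)\succeq\gamma r_k^2I\qquad\mbox{for all $k\ge0$ and $Q\in\Q_k$}.
\]
Then $\lambda$ is $n$-CM for every $n\ge4m$, where $m=\lceil5d^{3/2}D/(\gamma r)\rceil$.
\end{proposition}

\begin{proof}
\emph{Step 1: states and tilts.}
A \emph{$k$-state} is a distribution $g\lambda_Q$, where $Q\in\Q_k$ and $\log g$ is Lipschitz on $Q$ with constant $1/(\sqrt d\,r_k)$. It is \emph{fresh} if half of this constant suffices. Conditioning a $k$-state on one of the $2^d$ children of $Q$ gives a fresh $(k+1)$-state.

Let $\xi=g\lambda_Q$ be a fresh $k$-state with covariance matrix $\Sigma$. As $Q$ has diameter $\sqrt d\,r_k$, we have $g\ge e^{-1/2}$. Hence $\Sigma\succeq e^{-1/2}\gamma r_k^2I$. For $s\in\R^d$ with
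\begin{equation}\label{eq:shift}
|s|\le\frac{\gamma r_k}{5\sqrt d},
\end{equation}
define
\[
\xi^s(\d y)=\big(1+\langle\Sigma^{-1}s,\,y-b(\xi)\rangle\big)\,\xi(\d y).
\]
Since $e^{1/2}/5<1/3$, we have $|\Sigma^{-1}s|\le1/(3\sqrt d\,r_k)$. The factor in parentheses thus lies in $[2/3,4/3]$ on $Q$, and its logarithm is Lipschitz with constant $1/(2\sqrt d\,r_k)$. Therefore,
\begin{equation}\label{eq:tilt}
\mbox{$\xi^s$ is a $k$-state,}\qquad b(\xi^s)=b(\xi)+s,\qquad\mbox{$s\mapsto\xi^s$ is affine,}\qquad\xi^0=\xi.
\end{equation}

\emph{Step 2: the invariants.}
Since $\lambda(G)\ge1/2$ and $n\ge4m$, the measure $\lambda'=(n\lambda-2m\lambda_G)/(n-2m)$ is a distribution. Put
\[
A=\{1,\dots,m\},\qquad B=\{m+1,\dots,2m\},\qquad R=\{2m+1,\dots,n\}.
\]
Let $\lambda_i=\lambda_G$ for $i\in A\cup B$ and $\lambda_i=\lambda'$ for $i\in R$, so that $\sum_i\lambda_i=n\lambda$. Fix $\delta>0$. For each $k\ge0$ we construct random distributions $\eta_{1,k},\dots,\eta_{n,k}$, with finitely many possible outcomes, such that
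\begin{enumerate}[label=(\alph*)]
\item $\E[\eta_{i,k}]=\lambda_i$ for each $i$;
\item $\sum_ib(\eta_{i,k})=n\,b(\lambda)$ in every outcome;
\item $\eta_{i,k}$ is a $k$-state for $i\in A\cup B$, and is carried by a set of diameter at most $\delta$ for $i\in R$.
\end{enumerate}

\emph{Step 3: the first scale.}
For $i\in A\cup B$, choose $Q\in\Q_0$ with probability $\lambda_G(Q)$, and let $\xi_i=\lambda_Q$. This is a fresh $0$-state. For $i\in R$, use a finite Borel partition of the support of $\lambda'$ into sets of diameter at most $\delta$. Choose a piece according to $\lambda'$, and let $\xi_i$ be the conditional law of $\lambda'$ on it. In both cases $\E[\xi_i]=\lambda_i$.

Couple the choices within $A\cup R$ by Lemma \ref{lem:round}, with $W_i=b(\xi_i)$. Independently, do the same within $B$. The errors
\[
e_A=\sum_{i\in A\cup R}\big(b(\xi_i)-b(\lambda_i)\big),\qquad e_B=\sum_{i\in B}\big(b(\xi_i)-b(\lambda_i)\big)
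\]
have mean zero and norm at most $dD$. By the choice of $m$, both $-e_A/m$ and $-e_B/m$ satisfy \eqref{eq:shift} with $k=0$. Set
\begin{equation}\label{eq:cross}
\eta_{i,0}=\xi_i^{-e_B/m}\ \ (i\in A),\qquad\eta_{i,0}=\xi_i^{-e_A/m}\ \ (i\in B),\qquad\eta_{i,0}=\xi_i\ \ (i\in R).
\end{equation}
Each $\xi_i$ is tilted only by a mean-zero vector that is independent of it. So \eqref{eq:tilt} gives (a) and (c). The tilts add $-e_B-e_A$ to the sum of the means, which gives (b).

\emph{Step 4: halving.}
Condition on the outcome at stage $k$, and keep $\eta_{i,k+1}=\eta_{i,k}$ for $i\in R$. For $i\in A\cup B$, choose a child $Q'$ of the current cube with probability $\eta_{i,k}(Q')$. Let $\xi_i$ be the conditional law of $\eta_{i,k}$ on $Q'$, a fresh $(k+1)$-state. Couple the choices by Lemma \ref{lem:round} within $A$ and, independently, within $B$. The new errors
\[
e_A=\sum_{i\in A}\big(b(\xi_i)-b(\eta_{i,k})\big),\qquad e_B=\sum_{i\in B}\big(b(\xi_i)-b(\eta_{i,k})\big)
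\]
have conditional mean zero and norm at most $d\cdot\sqrt d\,r_k=2d^{3/2}r_{k+1}$. Since $D\ge2\sqrt d\,r$, we have $m\ge10d^2/\gamma$. So $-e_A/m$ and $-e_B/m$ satisfy \eqref{eq:shift} at level $k+1$. Define $\eta_{i,k+1}$ for $i\in A\cup B$ by the rule in \eqref{eq:cross}. As in Step 3, the conditional expectation of $\eta_{i,k+1}$ is $\eta_{i,k}$, and the sum of the means is unchanged. Thus (a)--(c) hold at stage $k+1$.

\emph{Step 5: the limit.}
Given stage $k$, draw $X_i$ from $\eta_{i,k}$ for each $i$. By (a), $X_i\sim\lambda_i$. By (b) and (c), the average of the $X_i$ is within $\max\{\delta,\sqrt d\,r_k\}$ of $b(\lambda)$. An independent uniform permutation of the indices leaves the average unchanged and gives each term the law $\lambda$. Let $\delta\to0$ and $k\to\infty$, and use that $\D_n(\lambda)$ is closed.
\end{proof}

Define
\[
N(1,\kappa)=4\lceil10\kappa^4\rceil,\qquad N(d,\kappa)=4\big\lceil20d^3\kappa^4(2\kappa)^{\lceil2\kappa\rceil}\big\rceil\quad\mbox{for $d\ge2$}.
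\]

\begin{theorem}\label{th:mix}
A distribution on $\R^d$ that satisfies the mean condition with constant $\kappa$ is $n$-CM for all $n\ge N(d,\kappa)$.
\end{theorem}

\begin{proof}
Let $K$ be the support. By Lemma \ref{lem:basic}(i)--(ii), Proposition \ref{prop:scheme} applies with $\gamma=\kappa^{-4}$ to any $G\subseteq K$ of mass at least $1/2$. If $d=1$, let $G$ be $K$ without its right endpoint, let $r$ be its length, and take $D=2r$.

If $d\ge2$, put $K$ in John position, and take $\epsilon$ from Lemma \ref{lem:basic}(iii). Let $G$ be the union of the grid cubes of side $r=\epsilon/\sqrt d$ that meet $(1-\epsilon)K$. Then $(1-\epsilon)K\subseteq G\subseteq(1-\epsilon)K+B(0,\epsilon)\subseteq K$, and we can take $D=2d$. In both cases $4m=N(d,\kappa)$.
\end{proof}

\subsection{General averages}

To reach a non-constant target, we condition on it. The conditional laws in an arbitrary martingale coupling need not be completely mixable, so the coupling has to be chosen with care.

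\begin{proposition}\label{prop:kernel}
Let $\nu$ be non-degenerate with compact support. If every concave reweighting of $\nu$ is $n$-CM, then $\nu$ is $n$-saturated.
\end{proposition}

\begin{proof}
Let the law of $Z$ be in $\C(\nu)$, and write $b=b(\nu)$. The vector $Z$ is bounded. Its conditional expectations on finer and finer finite partitions converge to it uniformly, and their laws remain in $\C(\nu)$. Since $\D_n(\nu)$ is closed, we may assume that $Z$ takes values $z_1,\dots,z_L$ with probabilities $p_1,\dots,p_L>0$. For the same reason, it suffices to represent $(1-\epsilon)Z+\epsilon b$ for each $\epsilon\in(0,1)$. Write $z_i^\epsilon=(1-\epsilon)z_i+\epsilon b$.

Let $\Delta_L$ be the probability simplex in $\R^L$. For $a\in\R^L$, define
\[
\Phi(a)=\max_{w\in\Delta_L}\big\{\langle w,a\rangle-|w|^2/2\big\}\ge\max_ia_i-1/2.
\]
The function $\Phi$ is convex and continuously differentiable. Its gradient is the unique maximizer, $w_i=(a_i-t(a))_+$, where $t(a)$ solves $\sum_i(a_i-t(a))_+=1$. The function $t$ is convex, because its epigraph is the convex set $\{(a,s):\sum_i(a_i-s)_+\le1\}$.

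For an $L$-tuple $\ell=(\ell_1,\dots,\ell_L)$ of affine functions on $\R^d$, let
\[
\Psi(\ell)=\int\Phi(\ell(y))\,\nu(\d y)-\sum_ip_i\ell_i(z_i^\epsilon).
\]
Adding one affine function to all the $\ell_i$ does not change $\Psi$, since $\sum_ip_iz_i^\epsilon=b$. So we may minimize $\Psi$ over the subspace $\sum_ip_i\ell_i=0$. On this subspace, the convex order gives
\[
\sum_ip_i\ell_i(z_i^\epsilon)=(1-\epsilon)\sum_ip_i\ell_i(z_i)\le(1-\epsilon)\,\E\big[\max_j\ell_j(Z)\big]\le(1-\epsilon)\int\max_j\ell_j\,\d\nu.
\]
Hence $\Psi(\ell)\ge\epsilon\int\max_j\ell_j\,\d\nu-1/2$. The integral is continuous, nonnegative and positively homogeneous on the subspace. It vanishes only if every $\ell_j$ is zero $\nu$-almost everywhere, which means $\ell=0$ by non-degeneracy. Thus $\Psi$ is coercive on the subspace, and it has a global minimizer $\ell$.

The functions $v_i(y)=\ell_i(y)-t(\ell(y))$ are concave, and $\sum_i(v_i)_+=1$. The first-order conditions for $\ell$ read
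\[
\int(v_i)_+\,\d\nu=p_i,\qquad\int y\,(v_i(y))_+\,\nu(\d y)=p_iz_i^\epsilon.
\]
So $\nu_i=(v_i)_+\nu/p_i$ is a concave reweighting with mean $z_i^\epsilon$, and $\sum_ip_i\nu_i=\nu$. Choose $i$ with probability $p_i$, and then draw $X_1,\dots,X_n\sim\nu_i$ with constant average $z_i^\epsilon$. Each $X_j$ has law $\nu$, and the average has the law of $(1-\epsilon)Z+\epsilon b$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{th:main}
For a non-degenerate distribution $\nu$ on $\R^d$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\D_n(\nu)=\C(\nu)$ for some $n$;
\item $\D_n(\nu)=\C(\nu)$ for all sufficiently large $n$;
\item $\nu$ satisfies the mean condition;
\item $\nu$ is doubling.
\end{enumerate}
If $\kappa$ is the least constant in the mean condition, then equality fails for $n<\kappa$ and holds for $n\ge N(d,4\kappa)$. For $d=1$, it holds for $n\ge11000\,\kappa^4$.
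\end{theorem}

\begin{proof}
\underline{(ii)$\Rightarrow$(i)} is immediate. \underline{(i)$\Rightarrow$(iii)}, together with the failure for $n<\kappa$, is Theorem \ref{th:nec}. \underline{(iii)$\Leftrightarrow$(iv)} is Proposition \ref{prop:doubling}. \underline{(iii)$\Rightarrow$(ii)}: By Lemma \ref{lem:weight} and Theorem \ref{th:mix}, every concave reweighting of $\nu$ is $n$-CM for $n\ge N(d,4\kappa)$. Apply Proposition \ref{prop:kernel}. Finally, $N(1,4\kappa)=4\lceil2560\kappa^4\rceil\le11000\,\kappa^4$.
\end{proof}

\subsection{Scope of the characterization}

Theorem \ref{th:main} rules out all non-degenerate distributions with an atom or with unbounded support. The next examples show that saturation is not a matter of smoothness, and that it cannot be tested on projections.

\begin{example}[Saturation $\centernot\implies$ a density]
Let $\nu$ be the law of a number in $[0,1]$ whose ternary digits are independent, with probabilities $p,1-2p,p$, where $p\in(0,1/2)$ and $p\ne1/3$. By the law of large numbers, $\nu$ is singular. The digits $0$ and $2$ are equally likely, so adjacent triadic intervals of the same length have a bounded mass ratio. For an interval $P$, any subinterval of half its length contains a triadic interval of length at least $|P|/12$, and at most $14$ triadic intervals of that length cover $P$. So $\nu$ is doubling. Consequently, for one fixed $n$, every law in $\C(\nu)$ is the law of an average of $n$ copies of $\nu$.
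\end{example}

\begin{example}[Smoothness and complete mixability $\centernot\implies$ saturation]
Let $\nu$ have density proportional to $\exp(-1/(1-y^2))$ on $(-1,1)$. Every symmetric unimodal density is $n$-CM for all $n\ge2$ \citep{RU02}. However, $\nu([1-t,1])/\nu([1-2t,1])\to0$ as $t\downarrow0$. Thus $\nu$ is not $n$-saturated for any $n$.
\end{example}

\begin{example}[Saturated projections $\centernot\implies$ saturation]
Let $\nu$ be uniform on the annulus $\{y\in\R^2:1/2\le|y|\le1\}$. Its projection onto any line through the origin has a density comparable to the concave function $\sqrt{1-t^2}$. So the projections are $n$-saturated for large $n$. The support of $\nu$ is not convex, so $\nu$ is never $n$-saturated.
\end{example}

\section{Uniform distributions on convex bodies}

For uniform distributions, the number of copies needed is polynomial in the dimension and does not depend on the body.

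\begin{theorem}\label{th:body}
The uniform distribution on a convex body in $\R^d$ is $n$-saturated for all $n\ge5760\,d^3(d+1)$, and for no $n\le d$.
\end{theorem}

\begin{proof}
Let $P$ be a simplex inside the body, and let $\ell$ be one of its barycentric coordinates. On $P$, the function $\ell$ has maximum $1$ and mean $1/(d+1)$. The second claim follows from Theorem \ref{th:nec}.

For the first claim, Proposition \ref{prop:kernel} reduces the problem to the complete mixability of a distribution $\lambda$ with a concave density $g$ on a convex body $K$. Put $K$ in John position, and let $\epsilon=1/(2(d+1))$. Concavity gives $g((1-\epsilon)y)\ge(1-\epsilon)g(y)$ on $K$. Hence
\[
\lambda((1-\epsilon)K)\ge(1-\epsilon)^{d+1}\ge1/2.
\]
Let $G$ be the union of the grid cubes of side $r=\epsilon/(2\sqrt d)$ that meet $(1-\epsilon)K$. Take such a cube and a point $y\in(1-\epsilon)K$ in it. Then $B(y,\epsilon)\subseteq K$, and the cube lies in $B(y,\epsilon/2)$. For $y'\in B(y,\epsilon/2)$, the point $2y'-y$ is in $K$, so $g(y')\ge g(y)/2$. The same bound holds at $2y-y'$, and therefore $g(y')\le2g(y)-g(2y-y')\le3g(y)/2$.

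It follows that on each $Q\in\Q_k$, the law $\lambda_Q$ is at least one third of the uniform law. So $\Cov(\lambda_Q)\succeq r_k^2I/36$. Proposition \ref{prop:scheme} applies with $\gamma=1/36$ and $D=2d$, and it gives $m=1440\,d^3(d+1)$.
\end{proof}

\begin{remark}
A concave density on a convex body in $\R^d$ is a projection of the uniform distribution on a convex body in $\R^{d+1}$. \citet{W15} conjectured that uniform distributions on convex bodies in $\R^d$ are $n$-CM for $n\ge d+1$. By Proposition \ref{prop:kernel}, this conjecture in dimension $d+1$ would improve the bound in Theorem \ref{th:body} to $n\ge d+2$. For $d=1$, concave densities are known to be $n$-CM for all $n\ge3$ \citep{PWW12}. Proposition \ref{prop:kernel} then recovers the theorem of \citet{MWW19} with its optimal threshold.
\end{remark}

\section{Diversification without continuity}

\citet{HLW26} showed that, for real payoffs, diversification on exchangeable pairs implies strong risk aversion when preferences are upper semicontinuous. Continuity is needed there to pass to the limit of the averages. At a doubling payoff, finitely many steps reach the target.

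\begin{corollary}
Let $\succsim$ be a transitive relation on the bounded $\R^d$-valued random vectors of an atomless probability space. Suppose that identically distributed vectors are indifferent, and that $(X+X')/2\succsim X$ for every exchangeable pair $(X,X')$. If $Y$ has a doubling law, then $Z\succsim Y$ for every $Z\cx Y$.
\end{corollary}

\begin{proof}
By Theorem \ref{th:main}, for some $k$ the vector $Z$ has the law of the average of $2^k$ copies $X_1,\dots,X_{2^k}$ of $Y$. After a uniform random permutation, these copies are exchangeable. Let $S_j$ be the average of the first $2^j$ of them. For $j<k$, $S_j$ and the average of the next $2^j$ copies form an exchangeable pair with midpoint $S_{j+1}$. Hence $Z\succsim S_k\succsim\dots\succsim S_0\succsim Y$.
\end{proof}

Some condition on $Y$ is needed. Let $Z\succsim Y$ mean that $Z$ has the law of a finite convex combination of copies of $Y$. This relation satisfies the assumptions of the corollary; transitivity follows by gluing couplings. If $Y$ is uniform on $\{-1,1\}$ and $Z$ is uniform on $[-1,1]$, then $Z\cx Y$. But $Z\succsim Y$ fails, since a finite convex combination of copies of $Y$ takes finitely many values.

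\section{Conclusion}

Finitely many dependent copies of a non-degenerate distribution can be averaged into every law below it in convex order exactly when the distribution is doubling on a convex body. The only obstruction is the elementary mean condition, applied to every convex piece of the support. The size of the smallest admissible $n$ remains open. Our bounds place it between $\kappa$ and $O(\kappa^4)$ on the real line, and between $d+1$ and $O(d^4)$ for uniform distributions on convex bodies.

\end{document}
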